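\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eop}{\ \rule{3mm}{3mm}\medskip}

\begin{document}

\begin{center}
{\LARGE\textbf{On the Codimension of Submanifolds}}

\vspace*{3mm}

{\LARGE\textbf{with Degenerate Gauss Maps}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

{\footnotesize{\it Abstract}.
Griffiths and Harris asserted that varieties with degenerate Gauss maps are built up from cones and developable varieties. This is false in general. We find the exact codimension beyond which it is true. A regular $n$-dimensional submanifold of Gauss rank $r$ that spans $P^N(\mathbf{C})$ is foliated into cones or developables as soon as $N-n>r(r+2)/8$. For $N-n=r(r+2)/8>1$, the only exceptions are the secant varieties of Veronese varieties and cones over them. If the focus hypersurface has no linear components, we bound the codimension sharply in terms of the multiplicities of its components. It follows that a complete analytic submanifold of a sphere with relative nullity at least two has bounded substantial codimension. We obtain sharp bounds for nullity two, three and four.

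\vspace*{2mm}

{\it Keywords}: tangentially degenerate submanifold, focus hypersurface, structure theorem, relative nullity.

{\it Subject Classification}: 53A20, 14N05, 53C40
}

\setcounter{section}{-1}

\section{Introduction}

Let $X$ be an $n$-dimensional submanifold of $P^N(\mathbf{C})$ whose Gauss map has rank $r$, $0<r<n$. Such a submanifold is said to be {\em tangentially degenerate}. The fibers of its Gauss map are open parts of subspaces $L$ of dimension $l=n-r$, the {\em generators} of $X$. Each generator carries a {\em focus hypersurface} $F_L$ of degree $r$ (see [AG 93], Ch.~4).

Griffiths and Harris ([GH 79], p.~392) asserted that all such varieties are ``built up from cones and developable varieties''. Akivis, Goldberg, and Landsberg [AGL 99] read ``built up from'' as ``foliated by'', and showed that the assertion fails in this sense and in wider ones. Akivis and Goldberg [AG 00] proved a structure theorem for submanifolds whose focal images have no multiple components. In particular, they showed that $X$ is a hypersurface in its span if $l\ge2$ and $F_L$ is reduced and irreducible. They left open the case of multiple nonlinear components. Such components do occur, for example on the secant varieties of the Severi varieties of dimension at least four. Further results on focal loci are due to Mezzetti and Tommasi [MT 03].

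The first result on large codimension goes back to Cartan [C 19]: a submanifold with $r(r+1)/2$ independent second fundamental forms, $r \geq 2$, is a cone. Ryzhkov [R 60] weakened this hypothesis. The closest result to ours is that of Ran ([Ra 19], Corollary 24). He proved that if the codimension exceeds a bound of order $r^2$, then the family of generators is a subscroll of the linear dual of a tangent scroll. Dajczer and Tojeiro [DT 14] obtained rulings on Euclidean submanifolds whose osculating spaces vary slowly.

In this paper we prove that, under the regularity assumption of [AG 00], the assertion of Griffiths and Harris holds in its literal form in codimension greater than $r(r+2)/8$. We also find all the exceptions in codimension exactly $r(r+2)/8>1$. Nothing is assumed about the components of the focal images, their multiplicities, or the reducibility of the associated matrices. These theorems are an analogue, for arbitrary tangentially degenerate submanifolds, of Zak's bound for the span of a secant defective variety and of his characterization of the Veronese varieties (see [Z 93], Ch.~V--VI, and [CC 10]). Next, we extend the hypersurface theorem of [AG 00] to nonlinear components of any multiplicities.

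Finally, we consider complete submanifolds of spheres. For them, Ferus [F 70] bounded the relative nullity in terms of the rank. We show that nullity at least two also bounds the codimension, much as tightness does in Kuiper's theorem [K 62]. For nullity one there is no such bound.

\section{The main results}

We consider a holomorphic family of generators $L=L_t$, where $t$ runs over a connected manifold $M$ of dimension $r$, and $X=\bigcup L_t$. Denote by $T_L$ the tangent subspace of $X$ along $L$ and by $S_L$ the osculating subspace. A hyperplane $\xi\supset T_L$ defines a second fundamental form $\beta_\xi$ on $T_tM$ (see Section 3). As in [AG 00], we call $X$ {\em regular} if on a general generator at least one of the forms $\beta_\xi$ is nondegenerate. We assume regularity only where we say so.

\begin{theorem}
Suppose that the focus hypersurface of a generator $L$ has no linear components, and let $\xi\supset T_L$ be any hyperplane. Then near $L$, the generators along which $\xi$ is tangent to $X$ form a submanifold of $M$ with tangent space $\ker\beta_\xi$. In particular, $X\subset S_L$.

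For an arbitrary $X$, the number of parameters on which $S_L$ depends does not exceed the number of linear components of a general $F_L$, counted with multiplicities.
\end{theorem}

\begin{theorem}
Suppose that $X$ spans $P^N$ and that the focus hypersurface of some generator consists of nonlinear components of multiplicities $\mu_1,\ldots,\mu_k$. Then
\begin{equation}\label{mult}
N-n\le\sum_{s=1}^k\frac{\mu_s(\mu_s+1)}2 .
\end{equation}
This bound is attained for all multiplicities and all degrees of the components.
\end{theorem}

For $k=1$ and $\mu_1=1$, this is Theorem 3 of [AG 00].

By a {\em torse} we mean a one-parameter family of $l$-planes whose union is $(l+1)$-dimensional and has a fixed tangent subspace along each of the planes. It is classical that a torse is formed by osculating subspaces of a curve, or is a cone over a curve or over a torse of the first kind. Thus torses are the cones and developable varieties of Griffiths and Harris.

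\begin{theorem}
Suppose that $X$ is regular, spans $P^N$, and
$$
N-n>\frac{r(r+2)}8 .
$$
Then in a neighborhood of a general generator, $X$ is foliated into torses formed by its generators.
\end{theorem}

Denote by $\Sigma_\mu$ the variety of symmetric matrices of order $\mu+2$ and rank at most two. It is the secant variety of the Veronese variety $v_2(P^{\mu+1})$.

\begin{theorem}
Suppose that $X$ is regular, spans $P^N$, and $N-n=r(r+2)/8>1$. The conclusion of Theorem $3$ fails for $X$ if and only if $X$ is an open part of $\Sigma_{r/2}$ or of a cone over $\Sigma_{r/2}$.
\end{theorem}

For a submanifold of a sphere $S^N$, the number $l$ is the minimum of the index of relative nullity, and $r=n-l$. The submanifold is {\em substantial} if it lies in no great hypersphere.

\begin{theorem}
Let $X$ be a complete connected real analytic submanifold, immersed substantially in $S^N$, and let $r>0$. Then
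$$
\begin{array}{lll}
{\rm(a)}& N-n\le r(r+2)/8 &\mbox{if } l\ge2,\\[1mm]
{\rm(b)}& N-n\le r^2/16 &\mbox{if } l\ge3,\\[1mm]
{\rm(c)}& N-n\le r(r-4)/32 &\mbox{if } l\ge4 .
\end{array}
$$
The bound {\rm(a)} is attained for every $r$ divisible by $4$, and the bounds {\rm(b)} and {\rm(c)} for every $r$ divisible by $8$. Equality holds in {\rm(a)} if and only if $X$ is projectively equivalent to the adjoint orbit $\mathbf{C}P^{2k-1}$ of $Sp(k)$, $k=r/4+1$.
\end{theorem}

\section{Examples of submanifolds of maximal codimension}

\begin{example}\rm
Take distinct smooth plane curves $\Delta_s(x)=0$ of degrees $e_s\ge2$, where $x\in\mathbf{C}^3$ and $s=1,\ldots,k$. By Dixon's theorem [D 02], $\Delta_s=\det G_s(x)$ for a symmetric matrix $G_s$ of linear forms. Let $u_s$ be a variable $e_s\times\mu_s$ matrix, and let $X$ be described by the point
$$
\bigl(x,\ G_s(x)u_s,\ u_s^TG_s(x)u_s\bigr)_{s=1,\ldots,k}.
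$$
For fixed $u_s$ this point describes a plane $L$. If all $\Delta_s(x)\neq0$, the tangent subspace is spanned by $L$ and the vectors $(0,\,q_s,\,u_s^Tq_s+q_s^Tu_s)$ with arbitrary $q_s$. This subspace does not depend on $x$, and it determines the $u_s$. Hence $X$ has rank $\sum e_s\mu_s$, and $F_L$ is given by $\prod\Delta_s^{\mu_s}=0$. The coordinate functions are linearly independent if each entry of a symmetric matrix is taken once. So equality holds in (\ref{mult}).
\end{example}

\begin{example}\rm
If $k=1$, $e_1=2$ and $\mu_1=\mu$, then Example 1 is an open part of $\Sigma_\mu$. It is regular, $r=2\mu$, and $N-n=r(r+2)/8$. For any matrix $\dot u\ne0$, the matrices $G(x)\dot u$ span a space of dimension at least two. Therefore no family of generators of $\Sigma_\mu$, or of a cone over it, is a torse.
\end{example}

\begin{example}\rm
Consider the quaternionic $k\times k$ matrices of unit norm of each of the following kinds, in the unit sphere of their linear span:
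$$
\begin{array}{l|c|c|c}
 & l & r & N-n\\ \hline
\mbox{skew-Hermitian, of rank one} & 2 & 4(k-1) & (k-1)(2k-1)\\
\mbox{arbitrary, of rank one} & 3 & 8(k-1) & 4(k-1)^2\\
\mbox{traceless Hermitian, of rank two} & 4 & 8(k-2) & (k-2)(2k-5)
\end{array}
$$
These are compact orbits of isotropy representations (see [IST 08]). The tangent subspace at a matrix depends only on its image and kernel, and determines them. This gives the table. The three series attain the bounds (a), (b) and (c). The first series consists of the orbits $\mathbf{C}P^{2k-1}$.
\end{example}

\begin{example}\rm
Cones have linear focus hypersurfaces and arbitrarily large codimension. Likewise, the preimage under the Hopf map of a smooth nonlinear complex projective variety is a compact submanifold of a sphere with $l=1$. For fixed $r$, its substantial codimension is unbounded.
\end{example}

\section{Basic equations and focal modules}

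Let $P^N=P(V)$, and let a hat denote the vector subspace over a projective subspace. For $x\in\hat L$ and $\tau\in\Theta=T_tM$, extend $x$ to a local section of the bundle $\hat L$ and put
$$
C_x\tau=\partial_\tau x \bmod \hat L\ \in\ \hat T_L/\hat L .
$$
This does not depend on the extension. The hypersurface $F_L$ is given by $\det C_x=0$. Choose a local frame $x_0,\ldots,x_l$ of $\hat L$ with $x_0\notin F_L$, and put $A_x=C_{x_0}^{-1}C_x$ and $A_i=A_{x_i}$. Then
$$
\partial_\tau x_i=\partial_{A_i\tau}\,x_0+\sum_j\omega_i^j(\tau)x_j
$$
for some 1-forms $\omega_i^j$. Hence for every fixed $\xi\in V^*$, the functions $f_i=\xi(x_i)$ on $M$ satisfy the equations
\begin{equation}\label{basic}
df_i=df_0\circ A_i+\sum_j f_j\,\omega_i^j .
\end{equation}

The hyperplane $\xi$ contains $T_L$ exactly when all $f_i$ and $df_0$ vanish at $t$. In this case we denote by $\beta_\xi$ the Hessian of $f_0$ at $t$. By (\ref{basic}), the Hessian of $f_i$ is $\beta_\xi(A_i\,\cdot\,,\cdot)$. Thus all $A_x$ are self-adjoint with respect to $\beta_\xi$, and $\beta_\xi=0$ exactly when $\xi\supset S_L$.

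By a {\em module} we mean a finite-dimensional vector space $E$ with operators $A_x$ that depend linearly on $x\in\hat L$ and satisfy $A_{x_0}=1$. We call $\Theta$ the {\em focal module} of $L$. The dual space $E^*$, with the transposed operators, is also a module. Put $J_E(x)=\det A_x$. Then $J_{E^*}=J_E$, and $J_E$ is the product of the polynomials of the composition factors of $E$.

Denote by $\cB(E)$ the space of symmetric bilinear forms on $E$ for which all $A_x$ are self-adjoint. It is a subspace of the space $\Hom(E,E^*)$ of module homomorphisms. The orthogonal complement of a submodule with respect to such a form is a submodule.

We call a module {\em triangular} if all its composition factors are one-dimensional, and {\em perfect} if it has no one-dimensional quotient. A homomorphism from a perfect module to a triangular one is zero. Every module $E$ has a smallest submodule $E^\circ$ with triangular quotient, and $E^\circ$ is perfect. If $J_E$ has no linear factor, then all submodules of $E$ are perfect.

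\section{Proof of Theorems 1 and 2}

The first lemma is the familiar fact that the center of a form of degree at least three is commutative (see [H 75]).

\begin{lemma}\label{center}
Let $p_0,\ldots,p_l$ be homogeneous polynomials of degree $d\ge3$ on a module $E$ such that $dp_i=dp_0\circ A_i$. Then they are constant along $E^\circ$. In particular, they vanish if $E$ is perfect.
\end{lemma}

{\sf Proof.} Regard the $p_i$ as symmetric $d$-linear forms, and write $p=p_0$. Then $p_i(\tau,\ldots)=p(A_i\tau,\ldots)$. Hence an operator $A_i$ can be moved from any argument of $p$ to any other. For $A=A_i$ and $B=A_j$, displaying only three arguments, we get
\begin{align*}
p(AB\tau,\sigma,\rho)&=p(B\tau,A\sigma,\rho)=p(\tau,A\sigma,B\rho)\\
&=p(A\tau,\sigma,B\rho)=p(BA\tau,\sigma,\rho).
\end{align*}
Thus $R=\{\tau:\ p(\tau,\ldots)=0\}$ is a submodule, and the $A_i$ commute on $E/R$. So $E/R$ is triangular, and $R\supset E^\circ$. Finally, $p_i(\tau,\ldots)=0$ for $\tau\in R$ and all $i$.
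\eop

\begin{lemma}\label{contact}
Let $\xi\supset T_L$, and suppose that the submodule $\Theta_0=\ker\beta_\xi$ is perfect. Then near $t$, the set $Z$ of parameters at which $\xi$ is tangent to $X$ is a submanifold with tangent space $\Theta_0$. In particular, if $\Theta$ is perfect and $X$ spans $P^N$, then the map $\xi\mapsto\beta_\xi$ is injective, and
\begin{equation}\label{codim}
N-n\le\dim\cB(\Theta).
\end{equation}
\end{lemma}

{\sf Proof.} Choose coordinates $(v,w)$ centered at $t$ such that $\Theta_0$ is given by $dw=0$. The Hessian of $f_0$ in $w$ is nondegenerate, and its mixed part vanishes. So the equations $\partial f_0/\partial w=0$ define a submanifold $M'$ of the form $w=w(v)$, tangent to $\Theta_0$, and $Z\subset M'$. After replacing $w$ by $w-w(v)$, we may assume that $M'=\{w=0\}$.

Put $g_i=f_i|_{M'}$. The form $df_0$ has no $dw$-component along $M'$. Hence (\ref{basic}) gives
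\begin{equation}\label{restr}
dg_i=dg_0\circ A_i'(v)+\sum_j g_j\,\omega_i^j ,
\end{equation}
where $A_i'$ is the $(v,v)$-block of $A_i$, and $A'_i(0)=A_i|_{\Theta_0}$. All $g_i$ vanish at $v=0$ to order at least three.

Suppose that they are not all zero. Let $d\ge3$ be the least of their orders, and let $p_i$ be the term of degree $d$ of $g_i$. The terms of degree $d-1$ in (\ref{restr}) give $dp_i=dp_0\circ A'_i(0)$. By Lemma \ref{center}, all $p_i=0$, a contradiction. So all $g_i=0$. Then $df_0$ vanishes at the points of $M'$, and $Z=M'$.

If $\Theta$ is perfect and $\beta_\xi=0$, then $Z$ is a neighborhood of $t$. Thus $\xi$ vanishes on $X$, and so $\xi=0$.
\eop

{\sf Proof of Theorem 1.} If $F_L$ has no linear components, then every submodule of $\Theta$ is perfect. So the first part follows from Lemma \ref{contact}.

Now let $X$ be arbitrary, let $L$ be general, and let $\xi\supset S_L$. The functions $f_i$ vanish at $t$ to order at least three, and by (\ref{basic}), their cubic terms satisfy the hypothesis of Lemma \ref{center}. Therefore $\xi(\partial_\rho\partial_\sigma\partial_\tau x_i)=0$ for $\rho\in\Theta^\circ$. The space $\hat S_L$ is spanned by the derivatives of the $x_i$ of order at most two. Hence the differential of the map $t\mapsto S_L$ vanishes on $\Theta^\circ$. Since $J_{\Theta/\Theta^\circ}$ is a product of linear forms and divides $J_\Theta$, the second part follows.
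\eop

We now estimate the right-hand side of (\ref{codim}). Divide the composition factors of dimension at least two of a module into classes, putting two factors in the same class if one is isomorphic to the other or to its dual. Let $s_1,\ldots,s_h$ be the numbers of factors in these classes.

\begin{lemma}\label{count}
For a perfect module $\Theta$ of dimension $r$,
$$
\dim\cB(\Theta)\le\sum_{a=1}^h\frac{s_a(s_a+1)}2\le\frac{r(r+2)}8 .
$$
If $\dim\cB(\Theta)=r(r+2)/8$ and $r>0$, then $\Theta=E\otimes W$, where $E$ is a simple two-dimensional module, $\cB(E)=\mathbf{C}\beta_0$, and $\cB(\Theta)=\beta_0\otimes S^2W^*$.
\end{lemma}

{\sf Proof.} The second inequality holds because $\sum s_a\le r/2$. We prove the first by induction on $r$. Let $\Theta'$ be a maximal proper submodule. The simple module $E=\Theta/\Theta'$ has dimension at least two. Assume that it belongs to the first class. The module $\Theta''=(\Theta')^\circ$ is perfect, and its classes have sizes $s_1-1,s_2,\ldots,s_h$. So it suffices to show that the kernel of the restriction map $\cB(\Theta)\to\cB(\Theta'')$ has dimension at most $s_1$.

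A form $\beta$ in this kernel defines a homomorphism $\Theta''\to(\Theta'/\Theta'')^*$. It is zero, since its target is triangular. Hence $\beta$ defines an element of $\Hom(\Theta'',E^*)$. By Schur's lemma, the dimension of this space is at most the multiplicity of $E^*$ in $\Theta''$, and thus at most $s_1-1$.

If this element is zero too, then $\beta$ descends to the perfect module $P=\Theta/\Theta''$. The module $P^*$ contains $E^*$ with triangular quotient. So $\Hom(P,P^*)=\Hom(P,E^*)$. The last space has dimension at most one, because $P$ has only one composition factor of dimension greater than one. This proves the first inequality.

Suppose that $\dim\cB(\Theta)=r(r+2)/8$. Then $h=1$, all composition factors are two-dimensional, and $\Theta''=\Theta'$. All the above estimates must be equalities. In particular, $\cB(E)\ne0$, so that $E\cong E^*$ and all factors are isomorphic to $E$. Moreover, $\cB(\Theta')$ has the maximal dimension, and the restriction map is onto. By induction, $\Theta'$ is a direct sum of copies of $E$, so $\cB(\Theta')$ contains a nondegenerate form. Extend it to an element of $\cB(\Theta)$. The orthogonal complement of $\Theta'$ is then a complementary submodule. Thus $\Theta=E\otimes W$, and Schur's lemma gives $\cB(\Theta)$.
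\eop

{\sf Proof of Theorem 2.} The module $\Theta$ is perfect. All factors $E$ in one class have the same polynomial $J_E$. Assign to each class one irreducible factor of this polynomial. The sum of the numbers $s_a$ over the classes assigned to the $s$-th component of $F_L$ is at most $\mu_s$. The function $s(s+1)/2$ is superadditive. So (\ref{mult}) follows from (\ref{codim}) and Lemma \ref{count}. Example 1 shows that the bound is attained.
\eop

\section{Proof of Theorems 3 and 4}

{\sf Proof of Theorem 3.} Consider the pairs $(t,[\tau])\in P(TM)$ for which the vectors $C_x\tau$, $x\in\hat L_t$, span a line. This condition means that $\tau$ spans a submodule. The pairs form a closed analytic set, and its projection to $M$ is analytic.

Suppose that the projection is all of $M$. Then near a general point there is a holomorphic field of such directions $[\tau]$. Along an integral curve, the generators sweep out an $(l+1)$-dimensional submanifold whose tangent space $\hat L+\mathbf{C}\,\partial_\tau x$ does not depend on the regular point $x\in L$. So $X$ is foliated into torses.

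Otherwise, a general focal module $\Theta$ has no one-dimensional submodule. By regularity, $\Theta\cong\Theta^*$, so $\Theta$ is perfect. Then (\ref{codim}) and Lemma \ref{count} give $N-n\le r(r+2)/8$, contrary to the hypothesis.
\eop

The last two steps of the next proof give a local form of the classical characterization of Veronese varieties by their conics (compare [Z 93]).

\begin{lemma}\label{equal}
Suppose that $X$ spans $P^N$, that its general focal module is perfect, and that $N-n=r(r+2)/8>1$. Then $X$ is an open part of $\Sigma_{r/2}$ or of a cone over it.
\end{lemma}

{\sf Proof.} By Lemmas \ref{contact} and \ref{count}, on an open subset of $M$ we have $\Theta=E\otimes W$ with $\dim W=\mu=r/2\ge2$, and the forms $\beta_\xi$ fill $\beta_0\otimes S^2W^*$. The operators $A_x$ on $E$ lie in the three-dimensional space of $\beta_0$-self-adjoint operators. They fill it, since otherwise they would commute. Hence $J_\Theta=q^\mu$, where $q$ is a quadratic form of rank three with kernel $K=\{x:\ C_x=0\}$.

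\smallskip

{\em Step 1. The subspace $K$ is fixed.} Let $x$ be a section of $K$, and put $y_\tau=\partial_\tau x\in\hat L$. Equality of mixed derivatives gives $A_{y_\tau}\sigma=A_{y_\sigma}\tau$. Take $\tau\in E\otimes w$ and $\sigma\in E\otimes w'$, with $w$ and $w'$ independent. Then both sides vanish, and so $y_\tau\in K$. Such vectors $\tau$ span $\Theta$, and therefore $K$ is fixed.

After passing to $V/K$, we may assume that $l=2$ and that $q=0$ is a smooth conic in $L$. Put $\nu=\mu+1$. Then
\begin{equation}\label{dimV}
\dim V=3+2\mu+\frac{\mu(\mu+1)}2=\frac{(\nu+1)(\nu+2)}2 .
\end{equation}

{\em Step 2. The focal conics sweep out a manifold of dimension $\nu$.} Let $\mathcal{P}$ be the manifold of pairs $(t,[x])$ with $x\in\hat L_t$ and $q(x)=0$, and put $\varphi(t,[x])=[x]$. At such a point, $C_x$ has rank $\mu$. For $y\in\hat L$, the map $\ker C_x\to\operatorname{coker}C_x$ induced by $C_y$ is $\lambda(y)$ times a fixed isomorphism, where $\lambda=0$ is the equation of the tangent line $\ell$ of the conic at $x$. Indeed, this is the formula for the derivative of the determinant of a $2\times2$ matrix, tensored with $W$.

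Extend $x$ to a local section of $\hat L$ with $q(x)=0$. Let $\tau$ and $\sigma$ be vector fields in the bundle $\ker C_x$, and put $y_\tau=\partial_\tau x\in\hat L$. Since $\partial_\sigma y_\tau-\partial_\tau y_\sigma=\partial_{[\sigma,\tau]}x$, we have
$$
C_{y_\tau}\sigma-C_{y_\sigma}\tau\in\operatorname{im}C_x,
\qquad\mbox{that is,}\qquad
\lambda(y_\tau)\sigma=\lambda(y_\sigma)\tau .
$$
As $\mu\ge2$, it follows that $y_\tau\in\hat\ell$. So $\varphi$ has constant rank $\mu+1$, and the tangent space of its fiber projects isomorphically onto $\ker C_x$. After shrinking $\mathcal{P}$, we obtain a submersion of $\mathcal{P}$ onto a $\nu$-dimensional submanifold $Y\subset P^N$.

Fix $x\in Y$, and let $t$ move in the fiber over $x$. A point $y\in\ell$ other than $x$ is not focal. So $\partial_\tau y\notin\hat L$ for $\tau\ne0$. Therefore the map $t\mapsto\ell$ is an immersion, and {\em the directions of the focal conics through $x$ fill an open subset of $P(T_xY)$}. In particular, these conics cover an open subset of every neighborhood of $x$ in $Y$.

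\smallskip

{\em Step 3. Square roots of linear forms.} Choose a holomorphic lift of $Y$ to $V$, and regard the elements of $V^*$ as functions on $Y$. Let $N_x\subset V^*$ consist of those which vanish at $x$ together with their differentials.

Let $L$ be the plane of a focal conic through $x$, and let $\xi\supset T_L$. Then $\xi\in N_x$, and the pullback of its Hessian to $\mathcal{P}$ is $\beta_\xi(A_x\tau,\tau)$. These forms are all the quadratic forms on $\Theta/\ker A_x$. In other words, they are all the quadratic forms on $T_xY$ that contain the direction of the conic in their kernel. Three independent directions of conics thus give forms spanning $S^2T_x^*Y$. By (\ref{dimV}), $\dim N_x=\nu(\nu+1)/2$. Hence
\begin{equation}\label{hess}
\mbox{the Hessian map } N_x\to S^2T_x^*Y \mbox{ is an isomorphism.}
\end{equation}

Take coordinates $z_1,\ldots,z_\nu$ centered at $x$ and elements $\xi_{ij}\in N_x$ with leading terms $z_iz_j$. On the plane of a focal conic through $x$, all $\xi_{ij}$ vanish along $\ell$, so they are constant multiples of $\lambda$. Thus along the conic, the matrix $(\xi_{ij})$ is proportional to a constant matrix. The leading terms show that this constant matrix has rank one. By Step 2, all $2\times2$ minors of $(\xi_{ij})$ vanish identically.

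The ring of holomorphic germs at $x$ is factorial. So $\xi_{ij}=u\,p_ip_j$ for some germs $u$ and $p_i$. The leading terms of $\xi_{11}$ and $\xi_{22}$ are coprime. Hence $u$ is a unit, and we may take $u=1$. The $p_i$ are then local coordinates centered at $x$. Let $U_x$ be their linear span. By (\ref{hess}),
\begin{equation}\label{roots}
U_x=\{\mbox{germs } p:\ p(x)=0,\ p^2\in V^*\}.
\end{equation}
Indeed, if $p$ belongs to the right-hand side, choose $p'\in U_x$ with the same differential at $x$. Then $p^2=p'^2$, and so $p=\pm p'$.

\smallskip

{\em Step 4. The manifold $Y$ is a Veronese variety.} Choose $x'\ne x$ close to $x$, and a ball around $x'$ on which the functions of $U_x$ and $U_{x'}$ are defined. By (\ref{roots}), $U_x\cap U_{x'}$ is the hyperplane of $U_x$ formed by the functions vanishing at $x'$. So $U=U_x+U_{x'}$ has dimension $\nu+1$.

Let $x''$ be a general point of the ball. By (\ref{roots}), $U_{x''}$ contains the hyperplanes of $U_x$ and $U_{x'}$ formed by the functions vanishing at $x''$. These two subspaces are distinct, since not all functions of $U_x\cap U_{x'}$ vanish at $x''$. So they span $U_{x''}$, and
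$$
U_{x''}=\{p\in U:\ p(x'')=0\}.
$$
The space $U$ contains local coordinates at $x'$ and a function not vanishing at $x'$. Thus it defines a local isomorphism of $Y$ with $P(U^*)$. It follows that the hyperplanes $U_{x''}$ cover an open subset of $U$. Therefore $p^2\in V^*$ for all $p\in U$, and by (\ref{dimV}), $V^*=S^2U$.

So an open part of $Y$ lies on $v_2(P^\nu)$. The generators are planes of conics on this variety, and hence they lie in its secant variety $\Sigma_\mu$. Since $\dim\Sigma_\mu=2\mu+2=\dim X$, the lemma is proved.
\eop

{\sf Proof of Theorem 4.} If $X$ is not foliated into torses, then, as in the proof of Theorem 3, its general focal module is perfect, and Lemma \ref{equal} applies. The converse is Example 2.
\eop

\section{Proof of Theorem 5}

On the open subset of $X$ where the nullity equals $l$, the constructions of Section 3 can be carried out over $\mathbf{R}$. Take for $x_0$ the position vector of a point of $X$. If $y\ne0$ is tangent to the leaf at this point, then $A_y$ is, up to sign, the splitting tensor in the direction $y$. Since $X$ is complete, the leaves of minimal nullity are complete and this tensor has no real eigenvalues [F 70]. Thus $A_x$ is invertible for every real $x\ne0$. We call real modules with this property {\em nonsingular}. Their composition factors are nonsingular too.

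The use of positive eigenspaces in the next proof comes from [ALP 65].

\begin{lemma}\label{real}
Let $E$ be a simple nonsingular real module of dimension $e$.
\begin{itemize}
\item[\rm(i)] If $l\ge2$, then $4$ divides $e$. If $l\ge4$, then $8$ divides $e$.
\item[\rm(ii)] If $l\ge3$ and $e=4$, then $E\not\cong E^*$.
\item[\rm(iii)] If $l\ge4$ and $e=8$, then $\dim\cB(E)\le1$.
\end{itemize}
\end{lemma}

{\sf Proof.} Let $H$ be the tautological line bundle on $\mathbf{R}P^l$, and let $\alpha=w_1(H)$. The operators $A_x$ trivialize the sum of $e$ copies of $H$. So $(1+\alpha)^e=1$, and this gives (i).

Let $0\ne\beta\in\cB(E)$. As $E$ is simple, $\beta$ is nondegenerate, and so are the symmetric forms $G_x=\beta(A_x\,\cdot\,,\cdot)$ for $x\ne0$. Fix a Euclidean metric on $E$. Over a great sphere $S^j\subset\hat L$, $1\le j\le l$, the positive eigenspaces of the $G_x$ form a bundle $E^+$. Since $G_{-x}=-G_x$, we have $E^+_x\oplus E^+_{-x}=E$. So $E^+$ has rank $e/2$, and its direct image on $\mathbf{R}P^j$ is trivial. The direct image of a trivial line bundle is the sum of $H$ and a trivial line bundle. Hence
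\begin{equation}\label{sw}
\mbox{if $E^+$ is stably trivial on $S^j$, then $(1+\alpha)^{e/2}=1$ on $\mathbf{R}P^j$.}
\end{equation}

In case (ii), an isomorphism $E\cong E^*$ has a nonzero symmetric or skew-symmetric part $\beta$, which is again an isomorphism of modules. The symmetric case contradicts (\ref{sw}), because all vector bundles on $S^3$ are trivial and $\alpha^2\ne0$. In the skew-symmetric case, the forms $\beta(A_x\,\cdot\,,\cdot)$ give a four-dimensional subspace of $\Lambda^2E^*$ on which the Pfaffian is definite. But the Pfaffian has signature $(3,3)$.

In case (iii), suppose that $\beta,\beta'\in\cB(E)$ are independent. Then $\beta^{-1}\beta'$ is a nonscalar element of the division algebra $\Hom(E,E)$, and it is $\beta$-self-adjoint. Some real polynomial $I$ in this element satisfies $I^2=-1$. We have $G_x(Iv,Iv)=-G_x(v,v)$, and so $E=E^+_x\oplus IE^+_x$. Thus the complexification of $E^+$ is trivial, and $p_1(E^+)=0$. On $S^4$ this implies that $E^+$ is stably trivial. This contradicts (\ref{sw}), since $\alpha^4\neq0$ on $\mathbf{R}P^4$.
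\eop

{\sf Proof of Theorem 5.} Complexify the family of generators near a leaf of minimal nullity. By analyticity, it spans $P^N(\mathbf{C})$. The hypersurface $F_L$ has no real points, while for $l\ge2$ every complex hyperplane of $L$ has one. So $F_L$ has no linear components. Now (a) follows from (\ref{codim}) and Lemma \ref{count}.

Let $E_1,\ldots,E_g$ be the composition factors of the real module $\Theta$. Their direct sum is a limit of modules isomorphic to $\Theta$, and $\dim\cB$ is upper semicontinuous. Hence by (\ref{codim}),
\begin{equation}\label{sum}
N-n\le\sum_i\dim\cB(E_i)+\sum_{i<j}\dim\Hom(E_i,E_j^*).
\end{equation}
By the theorems of Schur and Frobenius, each term is at most four.

Let $l\ge3$, and write $\dim E_i=4a_i$. Suppose that $g_1$ of the numbers $a_i$ equal one. By Lemma \ref{real}(ii), the corresponding factors have $\cB(E_i)=0$. They can also be split into two groups so that mutually dual factors lie in different groups. So the terms of (\ref{sum}) that involve only these factors add up to at most $4\cdot g_1^2/4=g_1^2$. Every other term is at most $a_i^2$ or $2a_ia_j$, respectively. Thus $N-n\le(\sum a_i)^2=r^2/16$.

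Let $l\ge4$. Write $\dim E_i=8a_i$ and $a=\sum a_i=r/8$. By Lemma \ref{real}(iii), the terms of (\ref{sum}) are at most $a_i(2a_i-1)$ and $4a_ia_j$, respectively. Their sum is at most $a(2a-1)=r(r-4)/32$. Example 3 shows that the three bounds are attained as stated.

Finally, suppose that equality holds in (a). By Lemma \ref{real}(i), $r\ge4$, so Lemma \ref{equal} applies. The vertex $K$ is invariant under complex conjugation and consists of focal points, so $K=0$. Thus the complex Zariski closure of $X$ is $\Sigma_{r/2}\subset P(S^2U^*)$.

Conjugation preserves the singular locus of this variety, which is the Veronese variety. So it is induced by an antilinear map $j$ of $U^*$ with $j^2=\pm1$. A real generator has the form $P(S^2U')$, where $U'\subset U^*$ is two-dimensional and $jU'=U'$. If $j^2=1$, then a nonzero fixed vector $v\in U'$ gives a real focal point $[v^2]$. Hence $j^2=-1$.

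Therefore $\mathbf{R}^{N+1}$ is the space of skew-Hermitian quaternionic matrices of order $k=r/4+1$. The real points of $\Sigma_{r/2}$ are the matrices of quaternionic rank one. Their rays form the simply connected $n$-dimensional manifold $\mathbf{C}P^{2k-1}$. The immersion maps $X$ into this manifold, and it is a local isometry for the metrics induced from $S^N$. Since $X$ is complete, it is a covering, and hence a diffeomorphism.
\eop

\section{Additional results}

We conclude with two consequences of the above arguments. For a regular $X$, the equation $\det\beta_\xi=0$ defines the {\em focus hypercone} $\Phi_L$ in the space of hyperplanes $\xi\supset T_L$. The next theorem extends Theorem 4 of [AG 00] to multiple components.

\begin{theorem}
Suppose that $X$ is regular and is not a cone, and that $\Phi_L$ consists of nonlinear components of multiplicities $\nu_1,\ldots,\nu_h$. Then
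$$
l+1\le\sum_{s=1}^h\frac{\nu_s(\nu_s+1)}2 .
$$
If, in addition, $F_L$ has no linear components and $X$ spans $P^N$, then $N+1\le r(r+6)/4$.
\end{theorem}

{\sf Proof.} The dual submanifold has rank $r$ and codimension $l+1$, and its focus hypersurface is $\Phi_L$ (see [AG 00], Sections 3 and 4). It spans the dual space, since $X$ is not a cone. So the first inequality is Theorem 2. For the second, write $N+1=(l+1)+r+(N-n)$. The first and last terms are each at most $r(r+2)/8$.
\eop

Let $\rho$ be the Radon--Hurwitz function, and let $a(l)$ be the least power of two with $\rho(a(l))>l$. Then $a(l)\ge2^{(l-1)/2}$.

\begin{theorem}
Under the hypotheses of Theorem $5$, if $l\ge2$, then
$$
N-n\le2m(m+1),\qquad m=r/a(l).
$$
\end{theorem}

{\sf Proof.} By [ALP 65], a linear space of real $e\times e$ matrices whose nonzero elements are invertible has dimension at most $\rho(e)$. So the dimension of each $E_i$ is divisible by $a(l)$, and $g\le m$. Now apply (\ref{sum}).
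\eop

Theorems 3 and 4 do not classify the submanifolds of smaller codimension, and we have not determined the cases of equality in Theorem 5(b) and (c). The quaternionic series of Example 3 end at $l=4$. This leads to the following question.

\medskip

\textbf{Problem}. {\em Is every complete analytic submanifold of a sphere with $l\ge5$ and $r>0$ a hypersurface of a great sphere?}

\end{document}
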